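\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hd}{\mathbb{H}^d}
\newcommand{\Ok}{\mathcal{O}_k}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Systolic lattice extensions from congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
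Huang and Zevenbergen proved that a classical Schottky group with entries in the field of an admissible quadratic form lies in a hyperbolic lattice whose short loxodromic elements are all conjugate into the Schottky group. We give an elementary proof. It uses only congruence subgroups, and avoids the separability of geometrically finite subgroups and the cubulation theory behind it. It also bounds the covolume of the lattice.
\end{abstract}

\maketitle

\section{Introduction}

Which discrete subgroups of $\Isom^+(\Hd)$, $d\geq2$, lie in a lattice, and how much of their geometry can the lattice retain? For $d=3$, Brooks \cite{Brooks} showed that geometrically finite groups lie in lattices after arbitrarily small deformations. Huang and Zevenbergen \cite{HZ} treated classical Schottky groups in all dimensions, and introduced the following notion. Here $\ell$ denotes translation length.

\begin{definition*}
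Let $D>0$. A \textbf{$D$-systolic lattice extension} of $G\leq\Isom^+(\Hd)$ is a lattice $\Gamma\leq\Isom^+(\Hd)$ containing $G$ such that each loxodromic $\gamma\in\Gamma$ with $\ell(\gamma)\leq D$ has a $\Gamma$-conjugate in $G$.
\end{definition*}

The purpose of this note is to give a simpler proof of their theorem. The terminology is recalled in Section \ref{sec:background}.

\begin{maintheorem}[Huang--Zevenbergen]
Let $(k,q)$ be admissible, let $F\leq\SO'(q,k)$ be a classical Schottky group, and let $D>0$. Then $F$ has a torsion-free $D$-systolic lattice extension, which may be taken cocompact when $q$ is anisotropic.
\end{maintheorem}

\subsection{Removing separability}
The proof in \cite{HZ} develops the inbreeding construction of Agol \cite{Agol}, itself a variant of \cite{GPS}. An arithmetic manifold is cut along totally geodesic hypersurfaces and reglued by the generators of $F$. This calls for a finite cover in which the hypersurfaces to be paired match exactly, and in which no unwanted short arcs run between them. Both properties are deduced from the separability of geometrically finite subgroups. That is a theorem of Bergeron--Haglund--Wise \cite{BHW} in the cocompact case, and is drawn from the work of Wise \cite{Wise} and Bergeron--Wise \cite{BW} when there are cusps.

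We replace separability by two observations from linear algebra. Consider the congruence group defined by $\ip{\gamma x}{y}\equiv\ip{x}{y}\pmod N$ for all $x,y$ in a module $E$.
\begin{enumerate}
\item The stabilizer of a vector $v$ in this group does not change when $v$ is added to $E$. We therefore use a stack of nearby hyperplanes for each generator, and add or remove one normal vector at each hyperplane. The hypersurfaces then match automatically.
\item If the normal vectors in a stack generate the module of integral vectors, then the stack is determined, up to a congruence isometry, by its Gram matrix and its reduction modulo $N$. This locates the short closed geodesics.
\end{enumerate}
Beyond elementary hyperbolic geometry, the only result we quote is the Borel--Harish-Chandra theorem with its compactness criterion. The Klein--Maskit combination theorems, Scott's criterion, Selberg's lemma and the Margulis lemma, all used in \cite{HZ}, are not needed either.

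Several ingredients come from earlier work. We keep from \cite{HZ} the plan of cutting and regluing, and the last step of trapping short geodesics in an embedded part of $F\backslash\Hd$. Lemma \ref{lem:deep} is a standard argument in the tradition of Millson \cite{Millson}. Its part (A3) is essentially the lemma of Margulis--Vinberg \cite{MV} as extended by Belolipetsky--Thomson \cite{BT}. That lemma replaces separability in the doubling constructions of \cite{BT} and \cite{DH}, where no matching problem arises. It does not exclude repeated short arcs of equal length, an obstacle noted at the end of \cite{Douba}; observation (2) is our way around it. Chains and graphs of arithmetic pieces appear in \cite{Raimbault,GL,Douba}, and changing a module one vector at a time is reminiscent of Kneser's neighbors \cite{Kneser}.

\subsection{Volumes of the extensions}
Since only congruence subgroups occur, the proof is effective.

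\begin{corollary}\label{cor:volume}
For fixed $(k,q)$ and $F$ there is $\kappa>0$ such that, for every $D\geq1$, the extension in the Main Theorem can be chosen with covolume at most $e^{\kappa D}$.
\end{corollary}

Section \ref{sec:background} fixes notation and contains two lemmas on congruence subgroups. The Main Theorem is proved in Section \ref{sec:proof}, and Corollary \ref{cor:volume} in Section \ref{sec:application}.

\section{Background and notations}\label{sec:background}

\subsection{The hyperboloid model}\label{subsec:model}
Let $k\subset\R$ be a totally real number field with ring of integers $\Ok$. Put $V:=k^{d+1}$ and $L:=\Ok^{d+1}$, and let $q(x)=\ip{x}{x}$ be a quadratic form on $V$. We assume throughout that $(k,q)$ is \textbf{admissible}: $q$ has signature $(d,1)$, and $q^\sigma$ is positive definite for each embedding $\sigma\neq\mathrm{id}$ of $k$. We take $\Hd$ to be one sheet of $\{q=-1\}\subset\R^{d+1}$. For a subring $R\subseteq\R$, let $\OO'(q,R)$ be the group of matrices over $R$ preserving $q$ and $\Hd$, and let $\SO'(q,R)$ be its determinant one subgroup. Thus $\SO'(q,\R)=\Isom^+(\Hd)$.

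A \textbf{spacelike} vector $v$, meaning one with $q(v)>0$, defines a hyperplane and its positive side,
\[
P(v):=\{x\in\Hd\mid\ip{x}{v}=0\},\qquad H(v):=\{x\in\Hd\mid\ip{x}{v}\geq0\}.
\]
We have $|\ip{x}{v}|=\sqrt{q(v)}\sinh\dist(x,P(v))$ for $x\in\Hd$, and
\begin{equation}\label{eq:dist}
\cosh\dist(P(v),P(w))=\max\Big\{1,\frac{|\ip{v}{w}|}{\sqrt{q(v)q(w)}}\Big\};
\end{equation}
see \cite[\S3.2]{Ratcliffe}. Two subsets of $\Hd$ are \textbf{strongly disjoint} if they have disjoint closures in $\Hd\cup\partial\Hd$.

Positive multiples of points of $\Hd$ are called \textbf{future timelike}. A vector $u$ with $q(u)<0$ is future timelike exactly when $\ip{x}{u}<0$ for one, equivalently every, $x\in\Hd$, and the strict inequality then persists at ideal points. Hence, if $v,w$ are spacelike and $w-v$ is future timelike, then $H(-v)$ and $H(w)$ are strongly disjoint. In this case the points $x$ within distance $D$ of both $P(v)$ and $P(w)$ satisfy $|\ip{x}{w-v}|=O(e^D)$, so they lie within distance $D+O(1)$ of a fixed point.

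\subsection{Congruence subgroups}
The group $\SO'(q,\Ok)$ is a lattice in $\Isom^+(\Hd)$, and it is cocompact if $q$ is anisotropic, that is, nonzero on $V-\{0\}$ \cite{BHC,MT}. For a positive integer $N$, put
\[
\Lambda(N):=\{\gamma\in\OO'(q,k)\mid(\gamma-1)L\subseteq NL\}.
\]
For $N\geq3$ this is a finite index subgroup of $\SO'(q,\Ok)$, since $\det\gamma=\pm1$ is congruent to $1$ modulo $N$.

\begin{lemma}\label{lem:deep}
Let $D>0$, let $K\subset\Hd$ be bounded, and let $W\subset V$ be a finite set of spacelike vectors. If $N$ is large enough, then for all $\gamma\in\Lambda(N)$ and $v,w\in W$:
\begin{itemize}
\item[(A1)] $\gamma$ is neither a nontrivial torsion element nor a loxodromic with $\ell(\gamma)\leq D$;
\item[(A2)] if $\gamma K$ meets $K$ then $\gamma=1$, and if $\gamma P(v)$ meets $K$ then $\gamma v=v$;
\item[(A3)] if $\dist(P(v),\gamma P(w))\leq2D$ then $\ip{v}{\gamma w}=\ip{v}{w}$.
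\end{itemize}
\end{lemma}

\begin{proof}
Rescale $W$ so that $W\subset L$ and $\ip{W}{L}\subseteq\Ok$. The coefficients of $\det(x-\gamma)-(x-1)^{d+1}$, the entries of $\gamma-1$ and $\gamma v-v$, and the number $\ip{v}{\gamma w-w}$ all lie in $N\Ok$. Their images under each $\sigma\neq\mathrm{id}$ are bounded independently of $\gamma$ and $N$, because $\OO(q^\sigma,\R)$ is compact. A nonzero element of $N\Ok$ has a conjugate of absolute value at least $N$. So, for large $N$, any of these numbers that is also bounded in $\R$ must vanish.

The hypotheses in (A2) and (A3) supply such bounds. If $\gamma$ is torsion, or loxodromic with $\ell(\gamma)\leq D$, then its eigenvalues have modulus at most $e^D$, which bounds its characteristic polynomial. Thus $\gamma$ is unipotent, and (A1) follows.
\end{proof}

The same bounds show that only finitely many hyperplanes in $\Lambda(1)P(v)$ meet $K$, so this family is locally finite.

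By a \textbf{module} we mean a finitely generated $\Ok$-submodule $E\subset V$ that spans $V$. Put
\[
\Gamma_N(E):=\{\gamma\in\OO'(q,k)\mid\ip{\gamma x-x}{y}\in N\Ok\text{ for all }x,y\in E\}.
\]
This set shrinks as $E$ grows, and $\Gamma_N(fE)=f\,\Gamma_N(E)f^{-1}$ for $f\in\OO'(q,k)$.

\begin{lemma}\label{lem:match}
Let $E$ be a module.
\begin{enumerate}
\item There is an integer $r\geq1$ such that, whenever $r^2$ divides $N$, the set $\Gamma_N(E)$ is a group and $\Lambda(r^2N)\leq\Gamma_N(E)\leq\Lambda(N/r^2)$.
\item Any $v\in V$ has the same stabilizer in $\Gamma_N(E)$ as in $\Gamma_N(E+\Ok v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The defining condition says $(\gamma-1)E\subseteq NE^*$, where $E^*:=\{x\in V\mid\ip{x}{E}\subseteq\Ok\}$ is the dual module. Choose $r$ so that $E$ and $E^*$ lie between $rL$ and $r^{-1}L$. The two inclusions follow. Also $NE^*\subseteq E$, so $\Gamma_N(E)$ is the group of elements of $\OO'(q,k)$ that preserve $E$ and act trivially on $E/NE^*$.

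(2) If $\gamma v=v$, then $\ip{\gamma x-x}{y}$ is unchanged when a multiple of $v$ is added to $x$ or to $y$.
\end{proof}

\subsection{Classical Schottky groups}
A \textbf{classical Schottky group} is a group $F=\langle g_1,\dots,g_m\rangle\leq\Isom^+(\Hd)$ for which there are pairwise strongly disjoint closed half-spaces $A_{\pm1},\dots,A_{\pm m}$ with $g_iA_{-i}=\overline{\Hd-A_i}$. For any such half-spaces, let $\Phi$ be the closure of the complement of their union. The translates $f\Phi$, $f\in F$, form a locally finite tiling of $\Hd$, whose adjacency graph is the Cayley tree of the free group on the $g_i$.

\section{Proof of the Main Theorem}\label{sec:proof}

We first divide $\Hd$ into chambers, $F$-equivariantly, and assign a congruence manifold to each chamber. Next we cut these manifolds open and glue them in the pattern of the chambers. Finally, we follow geodesics across the cuts to see that the result is complete and that its short closed geodesics come from $F$. Fix $D$, and fix $g_i$ and $A_{\pm i}$ as above.

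\subsection*{Walls and modules}

\begin{claim}\label{claim:walls}
Let $n:=d+3$. There are spacelike vectors $v_{i,j}\in L$, for $1\leq i\leq m$ and $1\leq j\leq2n$, such that:
\begin{itemize}
\item[(B1)] each difference $v_{i,j+1}-v_{i,j}$ is future timelike;
\item[(B2)] each of the lists $v_{i,1},\dots,v_{i,n}$ and $v_{i,n+1},\dots,v_{i,2n}$ generates $L$ over $\Ok$;
\item[(B3)] the $2m$ half-spaces $H(v_{i,1})$ and $g_iH(-v_{i,2n})$ are pairwise strongly disjoint.
\end{itemize}
\end{claim}

\begin{proof}
Let $e_0,\dots,e_d$ be the standard basis. Choose $u\in\Z^{d+1}$ so that $u,u+e_0,\dots,u+e_d$ are all future timelike. These $n-1$ vectors generate $L$. Use them as the successive differences in each of the two lists, and put $v_{i,n+1}-v_{i,n}=u$. Then (B1) and (B2) hold for any choice of $v_{i,1}\in L$.

Write $A_{-i}=H(a_i)$, so that $A_i=g_iH(-a_i)$. Take $v_{i,1}\in\Z^{d+1}$ very long, with direction very close to that of $a_i$. Then every $v_{i,j}$ has direction close to that of $a_i$. It is therefore spacelike, and (B3) holds because strong disjointness is an open condition.
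\end{proof}

By (B1), the half-spaces $H(v_{i,j})$ decrease with $j$. By (B3), we may therefore replace $A_{-i}$ and $A_i$ by $H(v_{i,2n})$ and $g_iH(-v_{i,2n})$. The hyperplanes $P(v_{i,j})$ cut the resulting fundamental domain $\Phi$ into a central part $C_0$ and the slabs
\[
C_{i,j}:=H(v_{i,j})\cap H(-v_{i,j+1}),\qquad1\leq j<2n.
\]
Call the $F$-translates of these sets \textbf{chambers}. Call the $F$-translates of the $v_{i,j}$, or their hyperplanes, \textbf{walls}. A wall $v$ has a chamber $C_v^-$ on its negative side and a chamber $C_v^+$ on its positive side. For $v=v_{i,j}$ these are $C_{i,j-1}$ and $C_{i,j}$, where $C_{i,0}:=C_0$ and $C_{i,2n}:=g_i^{-1}C_0$. The group $F$ acts freely on chambers and on walls, with finitely many orbits. Each chamber has finitely many walls, pairwise strongly disjoint, so there is $\eta>0$ such that distinct walls are at distance at least $\eta$.

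Choose an integer $s\geq1$ with $sg_i^{-1}L\subseteq L$ for all $i$, and assign modules to chambers by $E_{C_0}:=sL$ and
\[
E_{C_{i,j}}:=
\begin{cases}
sL+\Ok v_{i,1}+\dots+\Ok v_{i,j}&\text{if }0\leq j\leq n,\\
sg_i^{-1}L+\Ok v_{i,j+1}+\dots+\Ok v_{i,2n}&\text{if }n\leq j\leq2n.
\end{cases}
\]
At $j=n$ both lines give $L$, by (B2). At $j=2n$ we get $g_i^{-1}E_{C_0}$, so the rule $E_{fC}:=fE_C$ extends the assignment consistently to all chambers. By construction, \emph{of the two modules adjacent to a wall $v$, one is obtained from the other by adding $\Ok v$.}

\subsection*{The congruence manifolds}
Let $B\subset\Hd$ be an open ball such that, for each $i$, it meets $g_iB$ and contains every point within distance $D$ of both $P(v_{i,1})$ and $P(v_{i,2})$. Then $\Omega:=FB$ is open and connected. It meets each chamber in a bounded set, because $B$ meets finitely many chambers and $F$ permutes the chambers freely. Let $W_C$ be the finite set of walls of the chambers at most $n$ steps away from $C$.

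Apply Lemmas \ref{lem:deep} and \ref{lem:match}(1) to the finitely many chambers in $\Phi$, and translate by $F$. This gives a single $N$ such that, for every chamber $C$, the group
\[
\Gamma_C:=\Gamma_N(E_C)
\]
is $F$-conjugate to a finite index subgroup of $\SO'(q,\Ok)$ and satisfies (A1)--(A3) with $K=\Omega\cap C$ and $W=W_C$. So $M_C:=\Gamma_C\backslash\Hd$ is an oriented manifold of finite volume, compact if $q$ is anisotropic. The two groups adjacent to a wall $v$ are nested, and by Lemma \ref{lem:match}(2) the vector $v$ has the same stabilizer $\Gamma_v$ in both. Put $\Sigma_v:=\Gamma_v\backslash P(v)$.

Suppose that $v,w$ are walls of $C$, that $\gamma\in\Gamma_C$, and that $x\in P(v)\cap\gamma P(w)$. By (A3) and \eqref{eq:dist}, $P(v)$ and $P(w)$ are at distance zero, so $v=w$. Then (A3) gives $q(\gamma v-v)=0$. As $\gamma v-v$ lies in the positive definite space $x^\perp$, we get $\gamma v=v$. Together with local finiteness, this shows that the $\Sigma_v$, for $v$ a wall of $C$, are disjoint, properly embedded, totally geodesic hypersurfaces in $M_C$, each with a well-defined positive and negative side.

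\subsection*{Gluing}
Cut each $M_C$ along these hypersurfaces. For each wall $v$, take also an extra copy $M_v$ of $M_{C_v^+}$, called a \textbf{buffer}, and cut it along $\Sigma_v$ only. We call all these cut manifolds, which may be disconnected, \textbf{pieces}. Three pieces have been cut along $\Sigma_v$. Arrange them in a cycle
\[
M_{C_v^-}\longrightarrow M_{C_v^+}\longrightarrow M_v\longrightarrow M_{C_v^-}.
\]
For each arrow, use the identity of $\Sigma_v$ to glue the negative side of the cut in the source to the positive side of the cut in the target. This produces three \textbf{seams labeled $v$}, and we call the one given by the first arrow the \textbf{main seam}. The buffer will keep short closed geodesics away from the other two.

The result is an oriented hyperbolic manifold $Y$ without boundary. The isometries $M_C\to M_{fC}$ and $M_v\to M_{fv}$ induced by $f\in F$ respect the gluings. So $F$ acts on $Y$, preserving orientation and permuting both pieces and seams freely. The quotient $F\backslash Y$ is an oriented hyperbolic manifold made of finitely many pieces. It has finite volume, and it is compact if $q$ is anisotropic.

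By (A2), the projection $\Omega\cap C\to M_C$ is injective, and only points on the walls of $C$ are sent to the cuts. These projections fit together along the main seams to give an injective, $F$-equivariant local isometry
\[
\phi\colon\Omega\longrightarrow Y.
\]

\subsection*{Following a geodesic}
Let $c$ be a unit speed geodesic in $Y$ that crosses seams at successive times $t_1<t_2<\cdots$, with labels $v_1,v_2,\dots$. Between $t_j$ and $t_{j+1}$ it lies in one piece, cut from $G_j\backslash\Hd$, say. All gluings are induced by the identity of $\Hd$. Lifting one arc at a time, we therefore obtain a geodesic $\wt c\colon\R\to\Hd$ and elements
\[
\lambda_1=1,\qquad\lambda_{j+1}\in\lambda_jG_j,
\]
such that $\lambda_j^{-1}\wt c$ crosses $P(v_j)$ at time $t_j$ and projects to $c$ on $[t_j,t_{j+1}]$. Put $w_j:=\lambda_jv_j$. Then $\wt c$ crosses $P(w_j)$ transversally at time $t_j$, so these hyperplanes are distinct. For $a\leq b$, property (A3) applied to $\lambda_a^{-1}\lambda_b$ gives
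\begin{equation}\label{eq:gram}
\ip{w_a}{w_b}=\ip{v_a}{v_b},
\end{equation}
provided that $t_b-t_a\leq2D$ and that some chamber $C$ satisfies $G_a,\dots,G_{b-1}\leq\Gamma_C$ and $v_a,v_b\in W_C$. Such a chamber always exists when $b\leq a+2$: of the two chambers adjacent to $v_{a+1}$, take the one with the larger group.

\begin{claim}\label{claim:noreturn}
If the sequence $(t_j)$ is infinite and $t_{j+1}-t_j\leq D$ for all $j$, then $v_j\neq v_{j+1}$ for all $j$.
\end{claim}

\begin{proof}
Suppose, after reindexing, that $v_1=v_2$. By \eqref{eq:gram}, the nonzero vector $z:=w_2-w_1$ is orthogonal to $w_1$, $w_2$ and $w_3$. In particular $q(z)=0$, which is already a contradiction if $q$ is anisotropic.

In general, $P(w_2)$ and $P(w_3)$ share the ideal point $[z]$, so they are at distance zero. By \eqref{eq:dist} and \eqref{eq:gram} so are $P(v_2)$ and $P(v_3)$, whence $v_2=v_3$. Then $w_3-w_2$ is isotropic and orthogonal to $z$, so it is a multiple of $z$. By induction, all $v_j$ equal $v_1$ and all $P(w_j)$ pass through $[z]$. These hyperplanes belong to the locally finite family $\Gamma_CP(v_1)$, where $\Gamma_C$ is the larger group adjacent to $v_1$. In the upper half-space model with $[z]=\infty$ they are vertical, while $\wt c$ lies over a bounded subset of $\R^{d-1}$. So they all meet one compact set at height $1$, contradicting local finiteness.
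\end{proof}

It follows that $Y$ is complete. Indeed, the pieces are complete, so a geodesic that could not be continued past some finite time would cross infinitely many seams, with $t_{j+1}-t_j\to0$. But for large $j$, Claim \ref{claim:noreturn}, \eqref{eq:dist} and \eqref{eq:gram} would give
\[
t_{j+1}-t_j\geq\dist(P(w_j),P(w_{j+1}))=\dist(P(v_j),P(v_{j+1}))\geq\eta.
\]

Let $M$ be the component of $F\backslash Y$ containing the image of $\Omega$. Since $M$ is complete and $\Omega$ is connected, the local isometry $\Omega\to M$ induced by $\phi$ extends to a locally isometric covering $\pi\colon\Hd\to M$. For $f\in F$ we have $\pi\circ f=\pi$ on $\Omega$, and hence everywhere. So the deck group $\Gamma$ of $\pi$ is a torsion-free lattice in $\Isom^+(\Hd)$ containing $F$, and it is cocompact if $q$ is anisotropic.

\subsection*{Short closed geodesics}
Let $\gamma\in\Gamma$ be loxodromic with $\ell:=\ell(\gamma)\leq D$. Project its axis to $M$ and lift to $Y$. This gives a geodesic $c\colon\R\to Y$ and an element $f\in F$ with $c(t+\ell)=fc(t)$ for all $t$. If $c$ crossed no seam, it would stay in one piece or one seam. Then $f=1$, and some $M_C$ would contain a closed geodesic of length $\ell$, contrary to (A1).

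So $c$ crosses seams at intervals of at most $D$, forever in both directions, and by Claim \ref{claim:noreturn} consecutive labels differ. In particular $c$ never enters a buffer, so it crosses only main seams. The chambers of the pieces it visits form a bi-infinite path without backtracking. As a slab has only two walls, this path runs through an $F$-translate of a whole stack $C_{i,0},\dots,C_{i,2n}$. After translating $c$ by an element of $F$, and inverting $\gamma$ if necessary, we may assume for $1\leq j\leq n$ that
\[
v_j=v_{i,j},\qquad G_j=\Gamma_{C_{i,j}}\leq\Gamma_{C_0},
\]
and that $\wt c$ crosses $P(w_j)$ from the negative to the positive side. The labels $v_1,\dots,v_n$ lie in distinct $F$-orbits, whereas the label at time $t_1+\ell$ is $fv_1$. Hence $t_n-t_1<\ell\leq D$.

By \eqref{eq:gram}, the lists $v_1,\dots,v_n$ and $w_1,\dots,w_n$ now have the same Gram matrix. The first spans the nondegenerate space $V$, so there is an isometry $h$ of $(V,q)$ with $hv_j=w_j$ for $1\leq j\leq n$.

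We check that $h\in\Gamma_{C_0}$. For $x=\wt c(t)$ with $t_1<t<t_2$ we have $\ip{x}{w_2}<0<\ip{x}{w_1}$. So the image $w_2-w_1$ of the future timelike vector $v_2-v_1$ is future timelike, and $h$ preserves $\Hd$. Next, since $\lambda_j\in\Gamma_{C_0}=\Gamma_N(sL)$,
\[
\ip{(h-1)sv_j}{y}=\ip{(\lambda_j-1)sv_j}{y}\in N\Ok\qquad\text{for all }y\in sL\text{ and }1\leq j\leq n.
\]
The vectors $sv_j$ generate $sL$ by (B2), so indeed $h\in\Gamma_{C_0}$. As $hv_1=w_1=v_1$, we even have $h\in\Gamma_{v_1}\leq G_1$.

The geodesic $\widehat c:=h^{-1}\wt c$ therefore also projects to $c$ on $[t_1,t_2]$, and during this interval it crosses the slab $C_{i,1}$ from $P(v_{i,1})$ to $P(v_{i,2})$. By the choice of $B$, we have $\widehat c([t_1,t_1+\ell])\subset\Omega$. The geodesics $\phi\circ\widehat c$ and $c$ agree on $[t_1,t_2]$, hence on a neighborhood of $[t_1,t_1+\ell]$. Since $\phi$ is injective and equivariant, $\widehat c(t+\ell)=f\,\widehat c(t)$ for $t$ near $t_1$, and so for all $t$. Now $\widehat c$ and the axis of $\gamma$ are lifts under $\pi$ of the same parametrized geodesic of $M$. The element of $\Gamma$ carrying the axis to $\widehat c$ conjugates $\gamma$ to $f\in F$. This proves the Main Theorem.\qed

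\medskip
Two further features of the extensions in \cite{HZ} hold for these as well.

\begin{remark}
The covering $F\backslash\Hd\to\Gamma\backslash\Hd$ is injective on $F\backslash\Omega$, because $\phi$ is injective and equivariant. By enlarging $B$, any prescribed compact subset of $F\backslash\Hd$ can be made to embed.
\end{remark}

\begin{remark}
The construction gives $M$ an atlas whose transition maps lie in the group generated by $F$ and the $\Gamma_C$, and $\pi$ extends the inverse of one of its charts. Hence $\Gamma\leq\langle F,\SO'(q,\Ok)\rangle\leq\SO'(q,k)$, so $\Gamma$ is quasi-arithmetic.
\end{remark}

\section{An application to volume}\label{sec:application}

\begin{proof}[Proof of Corollary \ref{cor:volume}]
The walls and modules of Section \ref{sec:proof} do not depend on $D$, and neither will the implied constants below. Fix a point $o$ in the interior of $C_0$. By Section \ref{subsec:model}, the ball $B$ can be taken with center $o$ and radius $O(D)$. Suppose $fB$ meets a chamber $C\subseteq\Phi$. Then a segment of length $O(D)$ joins $fo$ to $C$. It crosses $O(D)$ walls, since walls are at least $\eta$ apart, so $f$ has word length $O(D)$. Thus $\Omega\cap C$ lies within distance $O(D)$ of $o$.

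All bounds in the proof of Lemma \ref{lem:deep} are then $e^{O(D)}$, so we can take $N=e^{O(D)}$. By Lemma \ref{lem:match}(1), each $\Gamma_C$ with $C\subseteq\Phi$ contains $\Lambda(r^2N)$ for a fixed $r$, and so has index at most $(r^2N)^{[k:\Q](d+1)^2}$ in $\SO'(q,\Ok)$. Each piece therefore has volume $e^{O(D)}$, and the number of pieces in $F\backslash Y$ does not depend on $D$.
\end{proof}

\begin{thebibliography}{BHW11}

\bibitem[Ago06]{Agol} I.~Agol, \emph{Systoles of hyperbolic 4-manifolds}, arXiv:math/0612290 (2006).

\bibitem[BHC62]{BHC} A.~Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. (2) \textbf{75} (1962), 485--535.

\bibitem[BHW11]{BHW} N.~Bergeron, F.~Haglund, and D.~T. Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. Lond. Math. Soc. (2) \textbf{83} (2011), 431--448.

\bibitem[Bro86]{Brooks} R.~Brooks, \emph{Circle packings and co-compact extensions of Kleinian groups}, Invent. Math. \textbf{86} (1986), 461--469.

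\bibitem[BT11]{BT} M.~V. Belolipetsky and S.~A. Thomson, \emph{Systoles of hyperbolic manifolds}, Algebr. Geom. Topol. \textbf{11} (2011), 1455--1469.

\bibitem[BW12]{BW} N.~Bergeron and D.~T. Wise, \emph{A boundary criterion for cubulation}, Amer. J. Math. \textbf{134} (2012), 843--859.

\bibitem[DH24]{DH} S.~Douba and J.~Huang, \emph{Density of systoles of hyperbolic manifolds}, C. R. Math. Acad. Sci. Paris \textbf{362} (2024), 1819--1824.

\bibitem[Dou25]{Douba} S.~Douba, \emph{Systoles of hyperbolic hybrids}, Tunis. J. Math. \textbf{7} (2025), 193--198; arXiv:2309.16051.

\bibitem[GL14]{GL} T.~Gelander and A.~Levit, \emph{Counting commensurability classes of hyperbolic manifolds}, Geom. Funct. Anal. \textbf{24} (2014), 1431--1447.

\bibitem[GPS88]{GPS} M.~Gromov and I.~Piatetski-Shapiro, \emph{Nonarithmetic groups in Lobachevsky spaces}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{66} (1988), 93--103.

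\bibitem[HZ25]{HZ} J.~Huang and M.~Zevenbergen, \emph{Systolic lattice extensions of classical Schottky groups}, arXiv:2505.24118 (2025).

\bibitem[Kne57]{Kneser} M.~Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. \textbf{8} (1957), 241--250.

\bibitem[Mil76]{Millson} J.~J. Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. (2) \textbf{104} (1976), 235--247.

\bibitem[MT62]{MT} G.~D. Mostow and T.~Tamagawa, \emph{On the compactness of arithmetically defined homogeneous spaces}, Ann. of Math. (2) \textbf{76} (1962), 446--463.

\bibitem[MV00]{MV} G.~A. Margulis and \`E.~B. Vinberg, \emph{Some linear groups virtually having a free quotient}, J. Lie Theory \textbf{10} (2000), 171--180.

\bibitem[Rai13]{Raimbault} J.~Raimbault, \emph{A note on maximal lattice growth in $\mathrm{SO}(1,n)$}, Int. Math. Res. Not. IMRN (2013), 3722--3731.

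\bibitem[Rat06]{Ratcliffe} J.~G. Ratcliffe, \emph{Foundations of hyperbolic manifolds}, 2nd ed., Graduate Texts in Mathematics, vol.~149, Springer, 2006.

\bibitem[Wis21]{Wise} D.~T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Annals of Mathematics Studies, vol.~209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
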